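\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{bm}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\upp}{\upharpoonright}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

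\begin{document}

\title[Uniform upper estimates for convex blocks]{Uniform upper estimates for \\ arbitrary convex block sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that upper estimates for convex block sequences are automatically uniform, whatever set of convex coefficients is allowed. This extends theorems of Knaust and Odell, Freeman, and Causey on subsequences and homogeneous probability blocks. For this purpose every set of coefficients is equivalent either to one level of the repeated averages hierarchy or to the set of all convex coefficients. The proof rests on a Ramsey dichotomy with an optimal constant. Uniformity can fail for signed coefficients, and it can fail when the blocks are constrained jointly rather than one at a time.
\end{abstract}

\thanks{2020 \textit{Mathematics Subject Classification}. Primary: 46B03; Secondary: 46B15, 05D10.}
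\thanks{\textit{Key words}: Uniform boundedness, convex block sequences, Ramsey theory, Schreier families}

\maketitle

\section{Introduction}

Knaust and Odell discovered that upper estimates on subsequences of weakly null sequences are automatically uniform. They treated domination by the canonical bases of $c_0$ \cite{KO} and $\ell_p$ \cite{KO2}, and Freeman \cite{F} extended their results as follows.

\begin{theorem}[Freeman]\label{freeman}
Let $(g_n)_{n=1}^\infty$ be a seminormalized basic sequence. If each weakly null sequence in a Banach space $X$ has a subsequence dominated by $(g_n)_{n=1}^\infty$, then one domination constant serves for all weakly null sequences in $B_X$.
\end{theorem}

Brixey, Causey, and Frankart \cite{BCF} obtained a variant for domination by subsequences of a right dominant basis. We are concerned with a different extension, in which subsequences are replaced by convex block sequences. The standard transfinite scale of convex coefficients is the repeated averages hierarchy of Argyros, Mercourakis, and Tsarpalias \cite{AMT}. Causey \cite{C} proved an analogue of Theorem \ref{freeman} at each level $\xi<\omega_1$ of this hierarchy and, more generally, for each $\xi$-homogeneous probability block. We first describe his result.

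For an infinite set $M\subset\nn$, write $[M]$ for the set of its infinite subsets and $M(n)$ for its $n$th element. If $\varsigma=(x_n)_{n=1}^\infty$, put $\varsigma_M=(x_{M(n)})_{n=1}^\infty$. A \emph{subsequential space} on a Banach space $X$ is a Banach space $(R,r)$ of sequences in $X$ such that
\[\|\varsigma\|_\infty\leqslant r(\varsigma),\qquad \varsigma_M\in R,\qquad r(\varsigma_M)\leqslant r(\varsigma)\qquad(\varsigma\in R,\ M\in[\nn]).\]
The further requirement $c_{00}(X)\subset R$ of \cite{C} will not be needed. Let $x\otimes e_n$ be the sequence with $x$ in position $n$ and zeros elsewhere. A norm $s$ on $c_{00}(X)$ is \emph{bimonotone} if $s(x\otimes e_n)=\|x\|$ and restriction to an interval never increases $s$. One extends such a norm to all sequences by taking the supremum over initial segments, and sets $S=\{s<\infty\}$ and $B_S=\{s\leqslant1\}$. A probability block $P$ assigns to each $N\in[\nn]$ a convex block sequence $\mathbb{E}^P_N\varsigma$ of $\varsigma_N$. The definitions are recalled in Section \ref{prob}.

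\begin{theorem}[Causey {\cite[Theorem 1.4]{C}}]\label{causey}
Let $R$ be a subsequential space on $X$, $s$ a bimonotone norm, $\xi<\omega_1$, and $P$ a $\xi$-homogeneous probability block. These conditions are equivalent.
\begin{enumerate}[(a)]
\item Each $\varsigma\in R$ admits $M\in[\nn]$ with $\mathbb{E}^P_N\varsigma\in S$ for all $N\in[M]$.
\item For some $C$, each $\varsigma\in B_R$ admits $M\in[\nn]$ with $\mathbb{E}^P_N\varsigma\in CB_S$ for all $N\in[M]$.
\item Each $\varsigma\in R$ and $L\in[\nn]$ admit $M\in[L]$ with $\mathbb{E}^P_N\varsigma\in S$ for all $N\in[M]$.
\item For some $C$, each $\varsigma\in B_R$ and $L\in[\nn]$ admit $M\in[L]$ with $\mathbb{E}^P_N\varsigma\in CB_S$ for all $N\in[M]$.
\end{enumerate}
\end{theorem}

Here the coefficients are prescribed by a homogeneous probability block, the hypothesis is imposed on all $N\in[M]$ at once, and $s$ is bimonotone. The purpose of this paper is to remove all three restrictions.

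A \emph{closed seminorm} is a seminorm $s:X^\nn\to[0,\infty]$ which is finite on $c_{00}(X)$ and lower semicontinuous for the product of the norm topologies. Every bimonotone norm is one. From now on $R$ is a subsequential space on $X$, $s$ is a closed seminorm, and $S$, $B_S$ are defined as above.

By a \emph{measure} we mean a finitely supported probability measure on $\nn$, and by a \emph{blocking} a sequence $\bmu=(\mu_n)_{n=1}^\infty$ of measures with $\supp\mu_1<\supp\mu_2<\ldots$. We write
\[\mu\varsigma=\sum_i\mu(i)x_i,\qquad \bmu\varsigma=(\mu_n\varsigma)_{n=1}^\infty .\]
For a set $\cA$ of measures, an \emph{$\cA$-block sequence} of $\varsigma$ is a sequence $\bmu\varsigma_M$, where $M\in[\nn]$ and $\bmu$ is a blocking with all terms in $\cA$. Our main result makes no assumption on $\cA$.

\begin{theorem}\label{main1}
Let $\cA$ be any set of measures. If every member of $R$ has an $\cA$-block sequence in $S$, then there is a constant $C$ such that every member of $B_R$ has an $\cA$-block sequence in $CB_S$.
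\end{theorem}

We also determine how this property depends on $\cA$. Let $\cS_\xi$, $\xi<\omega_1$, be the Schreier families, let $\cS_{\omega_1}$ consist of all finite subsets of $\nn$, and put $\|\mu\|_\xi=\sup\{\mu(E):E\in\cS_\xi\}$. Let $N_*\mu$ be the image of $\mu$ under $i\mapsto N(i)$. If some blocking has all its terms in $\cA$, the \emph{order} of $\cA$ is the least $\xi\leqslant\omega_1$ for which there is $N\in[\nn]$ such that $\inf_n\|N_*\mu_n\|_\xi>0$ for every blocking $\bmu$ with terms in $\cA$.

\begin{theorem}\label{main2}
For $\xi\leqslant\omega_1$, the following are equivalent.
\begin{enumerate}
\item Each $\varsigma\in R$ admits a blocking $\bmu$ with $\bmu\varsigma\in S$ and $\inf_n\|\mu_n\|_\xi>0$.
\item For some $C$, each $\varsigma\in B_R$ admits a blocking $\bmu$ with $\bmu\varsigma\in CB_S$ and $\supp\mu_n\in\cS_\xi$ for all $n$.
\end{enumerate}
For any $\cA$ of order $\xi$, they hold if and only if every member of $R$ has an $\cA$-block sequence in $S$. If $\xi<\omega_1$ and $P$ is a $\xi$-homogeneous probability block, they are also equivalent to each of the following.
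\begin{enumerate}\setcounter{enumi}{2}
\item Each $\varsigma\in R$ admits one $M\in[\nn]$ with $\mathbb{E}^P_M\varsigma\in S$.
\item Condition \textup{(d)} of Theorem \ref{causey} holds.
\end{enumerate}
In this case the infima of the admissible constants in $(2)$ and $(4)$ are equal.
\end{theorem}

\begin{rem}
The implication $(3)\Rightarrow(4)$ contains Theorem \ref{causey}. A hypothesis of the form $(3)$ appears in \cite[Corollary 1.7]{C} for domination of weakly null sequences, and it is also shown in \cite{C} that all $\xi$-homogeneous blocks give the same constant. Theorem \ref{main2} shows that no choice of coefficients supported on $\cS_\xi$ gives a better one. In $(1)$, both the coefficients and the lower bound for $\|\mu_n\|_\xi$ may depend on $\varsigma$. The case $\xi=\omega_1$ is a uniformity theorem for unrestricted convex block sequences.
\end{rem}

Both theorems rest on a dichotomy for a single bounded sequence. We state it here for countable $\xi$. The full version is Theorem \ref{dich}.

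\begin{theorem}\label{main3}
Let $P$ be a $\xi$-homogeneous probability block, $0<\theta\leqslant1$, $D>0$, and $C>\frac{2-\theta}{\theta}D$. For $\varsigma\in\ell_\infty(X)$ and $L\in[\nn]$, there is $M\in[L]$ for which one of the following holds.
\begin{enumerate}[(i)]
\item $s(\bmu\varsigma_M)\geqslant D$ for every blocking $\bmu$ with $\inf_n\|\mu_n\|_\xi\geqslant\theta$.
\item $s(\mathbb{E}^P_N\varsigma)\leqslant C$ for every $N\in[M]$.
\end{enumerate}
The factor $\frac{2-\theta}{\theta}$ is optimal for every $\xi$, $P$, and $\theta$.
\end{theorem}

The closest earlier results of this kind known to us are the dichotomy of \cite{AMT} between $\ell_1^\xi$-spreading models and norm null repeated averages, and the work of Argyros and Gasparis on convex block sequences equivalent to the $c_0$ basis \cite[Theorem 1.4, Corollary 1.11]{AG}. The latter authors point out the main difficulty: an arbitrary convex block sequence depends on the underlying set in an uncontrolled way, so the infinite Ramsey theorem does not apply directly.

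We record two consequences. Recall that a sequence is \emph{minimal} if none of its terms lies in the closed span of the others.

\begin{corollary}\label{cor1}
For every probability block $P$, homogeneous or not, and every closed seminorm, the equivalences \textup{(a)}$\Leftrightarrow$\textup{(b)} and \textup{(c)}$\Leftrightarrow$\textup{(d)} of Theorem \ref{causey} hold.
\end{corollary}

\begin{corollary}\label{cor2}
Let $(g_n)_{n=1}^\infty$ be a minimal sequence and $\cA$ any set of measures. If every weakly null sequence in $X$ has an $\cA$-block sequence dominated by $(g_n)_{n=1}^\infty$, then one domination constant serves for all weakly null sequences in $B_X$. The same holds with ``weakly Cauchy'' or ``bounded'' in place of ``weakly null''.
\end{corollary}

Section \ref{ex} shows the limits of these results. Without homogeneity, (b) does not imply (c). Theorem \ref{main1} is false for signed coefficients. It is also false if one prescribes an arbitrary set of blockings instead of an arbitrary set of measures, even for weakly null sequences in $c_0$ and a bimonotone norm.

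\section{The Principle of Uniform Boundedness}

The argument of \cite{C} follows the gliding hump proof of the Principle of Uniform Boundedness. Ours follows the category proof, in the form of Zabre\u{\i}ko's lemma \cite{Z} that a countably subadditive seminorm on a Banach space is continuous. In that proof, Baire's theorem shows that a sublevel set is dense in a ball, and an arbitrary vector is then written as the sum of a rapidly convergent series of controlled vectors.

There are two obstacles in our setting. First, two sequences may be sent into $S$ by unrelated blockings, which says nothing about their sum. The dichotomy removes this obstacle, by producing an infinite set on which \emph{every} sufficiently diffuse blocking works. Second, this set depends on the sequence. We will therefore shrink the infinite sets together with the balls in the category argument, and then diagonalize. The diagonalization alters the first $j$ terms of the $j$th summand, which is harmless because the summands can be made as small as we wish.

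We regard all spaces as real, and use two facts about $s$. The seminorm $x\mapsto s(x\otimes e_n)$ is finite and lower semicontinuous on $X$, hence continuous by Baire's theorem. Thus there are constants $0=\sigma_0\leqslant\sigma_1\leqslant\ldots$ such that
\begin{equation}\label{head}
s(y)\leqslant\sigma_k\|y\|_\infty\quad\text{whenever $y\in X^\nn$ vanishes after its $k$th term.}
\end{equation}
Also, $B_S$ is closed, convex, and symmetric in $X^\nn$, so the bipolar theorem gives
\begin{equation}\label{HB}
s(y)=\sup\{f(y): f\text{ is a continuous linear functional on }X^\nn,\ |f|\leqslant s\}.
\end{equation}
Each such $f$ depends on only finitely many coordinates.

\section{Domination by a minimal sequence}

We deduce Corollary \ref{cor2} from Theorem \ref{main1}. A minimal sequence $(g_n)_{n=1}^\infty$ has bounded biorthogonal functionals $g_n^*$. For $y=(y_n)_{n=1}^\infty\in X^\nn$, let
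\[s(y)=\sup\Bigl\{\Bigl\|\sum_na_ny_n\Bigr\|:(a_n)\in c_{00},\ \Bigl\|\sum_na_ng_n\Bigr\|\leqslant1\Bigr\}.\]
This is a supremum of continuous seminorms, and $s(x\otimes e_n)\leqslant\|g_n^*\|\|x\|$. Hence $s$ is a closed seminorm, and $s(y)\leqslant C$ says exactly that $y$ is $C$-dominated by $(g_n)_{n=1}^\infty$. The weakly null, weakly Cauchy, and bounded sequences form closed subspaces of $\ell_\infty(X)$ which are stable under passing to subsequences. Theorem \ref{main1} applies to each of them.

Closed seminorms also cover conditions which are not bimonotone. For instance, $y\mapsto s(y_1,y_2-y_1,y_3-y_2,\ldots)$ is a closed seminorm whenever $s$ is, so our results apply equally to upper estimates on successive differences.

\section{Combinatorics}

For $M\in[\nn]$ and $E\subset\nn$, put $M(E)=\{M(i):i\in E\}$. A \emph{spread} of $\{m_1<\ldots<m_t\}$ is a set $\{l_1<\ldots<l_t\}$ with $m_i\leqslant l_i$ for all $i$. For a family $\cF$ of finite subsets of $\nn$, let
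\[\cF(M)=\{M(E):E\in\cF\},\quad \cF(M^{-1})=\{E:M(E)\in\cF\},\quad \cF\upp M=\{E\in\cF:E\subset M\}.\]
We call $\cF$ \emph{hereditary} if it is non-empty and closed under subsets, and \emph{regular} if it is also closed under spreads and compact in $2^\nn$. The \emph{rank} of a compact family is its Cantor--Bendixson index. We put $\|\mu\|_\cF=\sup_{E\in\cF}\mu(E)$. If $\cF$ is closed under spreads, then $\|M_*\mu\|_\cF\geqslant\|\mu\|_\cF$.

Let $k\cF$ denote the family of unions of at most $k$ successive members of $\cF$. The Schreier families \cite{AA} are defined by $\cS_0=\{E:|E|\leqslant1\}$,
\[\cS_{\xi+1}=\{E:\exists n\ (n\leqslant E\in n\cS_\xi)\},\qquad \cS_\xi=\{E:\exists n\ (n\leqslant E\in\cS_{\xi_n})\}\quad(\xi\text{ a limit}),\]
where $\xi_n\uparrow\xi$ is fixed and $n\leqslant E$ means $E\subset[n,\infty)$. The following facts are collected in \cite[Section 2]{CN}; see also \cite{Con}. Item (v) is due to Gasparis \cite{G}.

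\begin{proposition}\label{reg}
\begin{enumerate}[(i)]
\item A hereditary family is compact if and only if there is no infinite set all of whose finite subsets it contains. Its rank is then a countable successor ordinal.
\item For $\xi<\omega_1$ and $k\in\nn$, $k\cS_\xi$ is regular of rank $\omega^\xi k+1$.
\item If $\cF$ is regular, then $\cF(M^{-1})$ is regular of the same rank.
\item If $\cF,\cG$ are regular and $\rank\cF\leqslant\rank\cG$, then $\cF(N)\subset\cG$ for some $N\in[\nn]$.
\item If $\cF,\cG$ are hereditary and $L\in[\nn]$, there is $M\in[L]$ with $\cF\upp M\subset\cG$ or $\cG\upp M\subset\cF$. If $\cF$ is regular and $\cG$ is compact of smaller rank, the second inclusion holds.
\end{enumerate}
\end{proposition}

We need the infinite Ramsey theorem \cite{NW,GP} only for clopen sets.

\begin{theorem}\label{ramsey}
If $L\in[\nn]$ and $\mathcal{V}$ is a clopen subset of $[L]$, there is $M\in[L]$ with $[M]\subset\mathcal{V}$ or $[M]\cap\mathcal{V}=\varnothing$.
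\end{theorem}

Call a family \emph{$\xi$-small} if it is regular of rank at most $\omega^\xi$. The only $0$-small family is $\{\varnothing\}$, and every regular family is $\omega_1$-small. A finite union of $\xi$-small families is $\xi$-small. If $\xi>0$ and $\cH$ is $\xi$-small, then
\begin{equation}\label{small}
\rank\cH<\rank(k\cS_\zeta)\quad\text{for some $\zeta<\xi$ and $k\in\nn$,}
\end{equation}
because $\rank\cH$ is a successor and $\omega^\xi$ is a limit. The next lemma is a version of the large families criterion of \cite{AMT} and \cite[Section 2]{AG}.

\begin{lemma}\label{large}
Let $\xi\leqslant\omega_1$, $L\in[\nn]$, and let $\cG$ be hereditary. Suppose that there is no $N\in[L]$ for which $\cG\upp N$ lies in a $\xi$-small family. Then $\cS_\xi(K)\subset\cG$ for some $K\in[L]$.
\end{lemma}

\begin{proof}
If $\xi=0$, then $\{i\}\in\cG$ for all but finitely many $i\in L$. If $\xi=\omega_1$, then $\cG\upp L$ is not compact, by Proposition \ref{reg}(v), and we use Proposition \ref{reg}(i).

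Let $0<\xi<\omega_1$. By the definition of $\cS_\xi$, there are $\xi$-small families $\cH_n$ such that each $E\in\cS_\xi$ satisfies $n\leqslant E\in\cH_n$ for some $n$. Proposition \ref{reg}(v) and the hypothesis give $L\supset K_1\supset K_2\supset\ldots$ with $\cH_n\upp K_n\subset\cG$. Put $K(n)=K_n(n)$. If $n\leqslant E\in\cH_n$, then $K(E)$ is a spread of $E$ contained in $K_n$, so $K(E)\in\cG$.
\end{proof}

\section{Probability blocks and diffuse blockings}\label{prob}

Let $\cP$ be a regular family containing all singletons, in which every non-maximal $F$ satisfies $F\cup\{n\}\in\cP$ for all $n>\max F$. Each $M\in[\nn]$ then splits uniquely into successive maximal members $F_1<F_2<\ldots$ of $\cP$. A \emph{probability block} $P$ on $\cP$ attaches to each maximal member a measure having that set as its support. Let $\mathbb{P}_{M,n}$ be the measure attached to $F_n$, and put $\mathbb{E}^P_M\varsigma=(\mathbb{P}_{M,n}\varsigma)_{n=1}^\infty$. The map $M\mapsto\mathbb{P}_{M,1}$ is locally constant, and $\mathbb{P}_{M,n}=\mathbb{P}_{M',1}$ for $M'=F_n\cup F_{n+1}\cup\ldots$.

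We say $P$ is \emph{$\xi$-sufficient on $L$} if for all $\xi$-small $\cH$, $\delta>0$, and $K\in[L]$, there is $M\in[K]$ with $\|\mathbb{P}_{N,1}\|_\cH\leqslant\delta$ for all $N\in[M]$. It is \emph{$\xi$-homogeneous} if it is $\xi$-sufficient on $\nn$ and $\rank\cP=\omega^\xi+1$. Such blocks exist for every $\xi<\omega_1$, since the repeated averages of level $\xi$ form one; see \cite{AMT} and \cite[Section 4]{CN}.

\begin{lemma}\label{exist}
If $\xi\leqslant\omega_1$, $\cH$ is $\xi$-small, $\delta>0$, and $M\in[\nn]$, there is a measure $\mu$ with $\supp\mu\in\cS_\xi\upp M$ and $\|\mu\|_\cH\leqslant\delta$.
\end{lemma}

\begin{proof}
Every regular family is $\xi$-small for some countable $\xi$, so we may assume $\xi<\omega_1$. Take a $\xi$-homogeneous block on $\cP$ and $N$ with $\cP(N)\subset\cS_\xi$. Then $K=M(N)$ also satisfies $\cP(K)\subset\cS_\xi$. As $\cH(K^{-1})$ is $\xi$-small, some $\nu=\mathbb{P}_{I,1}$ has $\|\nu\|_{\cH(K^{-1})}\leqslant\delta$. Let $\mu=K_*\nu$.
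\end{proof}

A \emph{$\xi$-test} is a sequence $\tau=(\cH_k,\delta_k)_{k=0}^\infty$, where $\cH_0\subset\cH_1\subset\ldots$ are $\xi$-small and $\delta_0\geqslant\delta_1\geqslant\ldots>0$. A blocking $\bmu$ is \emph{$\tau$-diffuse} if for every $n$,
\[\|\mu_n\|_{\cH_k}\leqslant\delta_k,\quad\text{where }k=\max\supp\mu_{n-1}\quad(k=0\text{ if }n=1).\]
By Lemma \ref{exist}, every infinite set carries a $\tau$-diffuse blocking whose supports lie in $\cS_\xi$. We say that $\varsigma\in\ell_\infty(X)$ is \emph{$(\xi,C)$-bounded on $M$} if there is a $\xi$-test $\tau$ such that $s(\bmu\varsigma)\leqslant C$ for every $\tau$-diffuse blocking $\bmu$ supported in $M$. This property persists when $M$ is shrunk or when $\xi$ or $C$ is increased.

\begin{lemma}\label{rules}
\begin{enumerate}[(i)]
\item If $\varsigma$ is $(\xi,C)$-bounded and $\varsigma'$ is $(\xi,C')$-bounded on $M$, then $a\varsigma+a'\varsigma'$ is $(\xi,|a|C+|a'|C')$-bounded on $M$ for all $a,a'\in\rr$.
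\item If $\varsigma_K$ is $(\xi,C)$-bounded on $M$, then $\varsigma$ is $(\xi,C)$-bounded on $K(M)$.
\item If $\varsigma$ is $(\xi,C)$-bounded on $L$ and $P$ is $\xi$-sufficient on $L$, there is $M\in[L]$ with $s(\mathbb{E}^P_N\varsigma)\leqslant C$ for all $N\in[M]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Combine the two tests by taking unions of the families and minima of the numbers.

(ii) A blocking supported in $K(M)$ has the form $K_*\bmu=(K_*\mu_n)_{n=1}^\infty$ with $\bmu$ supported in $M$, and $(K_*\bmu)\varsigma=\bmu\varsigma_K$. If $K_*\bmu$ is $\tau$-diffuse, then so is $\bmu$, because $\|\mu\|_{\cH_k}\leqslant\|K_*\mu\|_{\cH_k}$ and the test is monotone. Thus the same test works.

(iii) Let $\tau=(\cH_k,\delta_k)$ be a witnessing test. Choose $L\supset K_0\supset K_1\supset\ldots$ with $\|\mathbb{P}_{N,1}\|_{\cH_k}\leqslant\delta_k$ for all $N\in[K_k]$. Choose $M(1)<M(2)<\ldots$ with $M(1)\in K_0$ and $M(j+1)\in K_{M(j)}$. Then $M\cap(k,\infty)\subset K_k$ for $k\in M\cup\{0\}$. Hence $(\mathbb{P}_{N,n})_{n=1}^\infty$ is $\tau$-diffuse for every $N\in[M]$.
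\end{proof}

The next lemma is our substitute for countable subadditivity.

\begin{lemma}\label{series}
Let $M_1\supset M_2\supset\ldots$ be infinite, and let $\varsigma=\sum_j\varrho_j$ converge in $\ell_\infty(X)$. Suppose that $\varrho_j$ is $(\xi,C_j)$-bounded on $M_j$ and that $C:=\sum_j(C_j+2\sigma_j\|\varrho_j\|_\infty)<\infty$. Then $\varsigma$ is $(\xi,C)$-bounded on some $M\in[M_1]$.
\end{lemma}

\begin{proof}
Let $\tau^j=(\cH^j_k,\delta^j_k)_{k=0}^\infty$ be a test for $\varrho_j$, and fix a $\tau^j$-diffuse blocking $(\nu^j_n)_{n=1}^\infty$ supported in $M_j$. Choose $M(1)<M(2)<\ldots$ with $\max\supp\nu^j_j<M(j)\in M_j$. Define a test $\tau$ by $\cH_k=\bigcup_{j\leqslant k+1}\cH^j_k$ and $\delta_k=\min_{j\leqslant k+1}\delta^j_k$.

Let $\bmu$ be $\tau$-diffuse and supported in $M$. Since $\max\supp\mu_j\geqslant M(j)\geqslant j$, the sequence
\[(\nu^j_1,\ldots,\nu^j_j,\mu_{j+1},\mu_{j+2},\ldots)\]
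is a $\tau^j$-diffuse blocking supported in $M_j$. By \eqref{head}, $s(\bmu\varrho_j)\leqslant C_j+2\sigma_j\|\varrho_j\|_\infty$. Summing over $j$ and using lower semicontinuity gives $s(\bmu\varsigma)\leqslant C$.
\end{proof}

Finally, we show that an arbitrary probability block has a definite level on suitable sets. Say that $K\in[\nn]$ has \emph{level $\xi$} for $P$ if $P$ is $\xi$-sufficient on $K$ and $\inf_{N\in[K]}\|\mathbb{P}_{N,1}\|_\xi>0$.

\begin{lemma}\label{level}
Let $P$ be a probability block on $\cP$, and let $\xi_0<\omega_1$ satisfy $\rank\cP\leqslant\omega^{\xi_0}$. Every $L\in[\nn]$ contains a set of some level $\xi\leqslant\xi_0$.
\end{lemma}

\begin{proof}
By Proposition \ref{reg}(v), $\cP\upp K\subset\cS_{\xi_0}$ for some $K\in[L]$. So there is a least $\xi\leqslant\xi_0$ such that some $K\in[L]$ satisfies $\inf_{N\in[K]}\|\mathbb{P}_{N,1}\|_\xi>0$. We check that $P$ is $\xi$-sufficient on this $K$, which is trivial if $\xi=0$. Otherwise, let $\cH$ be $\xi$-small, $\delta>0$, and $K'\in[K]$. By \eqref{small} and Proposition \ref{reg}(v), we may shrink $K'$ so that $\cH\upp K'\subset k\cS_\zeta$ for some $\zeta<\xi$ and $k\in\nn$. Theorem \ref{ramsey} and the minimality of $\xi$ give $M\in[K']$ with $\|\mathbb{P}_{N,1}\|_\zeta\leqslant\delta/k$ for all $N\in[M]$. For these $N$, $\|\mathbb{P}_{N,1}\|_\cH\leqslant\delta$.
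\end{proof}

\section{The dichotomy}

This section is devoted to the following theorem. Together with Lemma \ref{rules}(iii) it gives Theorem \ref{main3}, apart from the optimality, which is Example \ref{sharp}.

\begin{theorem}\label{dich}
Let $\xi\leqslant\omega_1$, $0<\theta\leqslant1$, $D>0$, and $C>\frac{2-\theta}{\theta}D$. For $\varsigma=(x_i)_{i=1}^\infty\in\ell_\infty(X)$ and $L\in[\nn]$, there is $M\in[L]$ for which one of the following holds.
\begin{enumerate}[(i)]
\item $s(\bmu\varsigma_M)\geqslant D$ for every blocking $\bmu$ with $\inf_n\|\mu_n\|_\xi\geqslant\theta$.
\item $\varsigma$ is $(\xi,C)$-bounded on $M$.
\end{enumerate}
\end{theorem}

Fix the data of the theorem, and assume throughout the section that (i) fails for every $M\in[L]$. If $\xi=\omega_1$, then (i) does not depend on $\theta$, and we take $\theta=1$. The plan is to measure how cheaply a finite sequence can be completed by blocks as in (i). We then pass to convex envelopes, and show that appending a diffuse block hardly increases them.

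Call a measure $\nu$ \emph{$K$-heavy} if it is supported in $K$ and $\nu(E)\geqslant\theta$ for some $E\in\cS_\xi(K)$. These are the measures $K_*\mu$ with $\|\mu\|_\xi\geqslant\theta$. A blocking is $K$-heavy if all its terms are. Since $\cS_\xi$ is closed under subsets and spreads, we have the following for every $k\geqslant0$.
\begin{itemize}
\item[(H)] If $K(i)\leqslant M(i)\in K$ for all $i>k$, then every $M$-heavy measure supported in $\{M(i):i>k\}$ is $K$-heavy.
\end{itemize}
In particular, $M$-heavy measures are $K$-heavy when $M\in[K]$.

Let $Y$ be the closed span of $\varsigma$. Give $Y^t$ the maximum norm, with $Y^0=\{\varnothing\}$. For $u\in Y^t$ and $K\in[L]$, put
\[b(u,K)=\inf\{s(u,\nu_1\varsigma,\nu_2\varsigma,\ldots):\bnu\text{ is a $K$-heavy blocking}\},\qquad B(u,K)=\sup_{N\in[K]}b(u,N).\]
Shrinking $K$ does not decrease $b(u,K)$. Since (i) fails for $K$, some $K$-heavy blocking has $s(\bnu\varsigma)<D$. Replacing the first $t$ terms of $\bnu\varsigma$ by $u$ and using \eqref{head}, we obtain
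\[0\leqslant b(u,K)\leqslant D+\sigma_t(\|u\|+\|\varsigma\|_\infty).\]
Thus $b(\cdot,K)$ and $B(\cdot,K)$ are finite. By \eqref{head}, they are $\sigma_t$-Lipschitz on $Y^t$.

\begin{lemma}\label{stable}
There is $L_0\in[L]$ such that $B(u,K)=B(u,L_0)$ for all $t\geqslant0$, $u\in Y^t$, and $K\in[L_0]$.
\end{lemma}

\begin{proof}
If $K'\setminus K$ is finite, then $B(u,K')\leqslant B(u,K)$, since $b(u,N)\leqslant b(u,N\cap K)$ for $N\in[K']$. Fix a countable dense subset of each $Y^t$. List as $(u_j,q_j)_{j=1}^\infty$ all pairs consisting of a point of one of these sets and a rational number. Starting from $K_0=L$, choose $K_j\in[K_{j-1}]$ with $B(u_j,K_j)<q_j$ if this is possible, and let $K_j=K_{j-1}$ otherwise. Take $L_0\in[L]$ with every $L_0\setminus K_j$ finite.

If $K\in[L_0]$ and $B(u_j,K)<q_j$, then $K\cap K_{j-1}$ shows that the choice was possible at stage $j$. Hence $B(u_j,L_0)<q_j$. This proves the equality on the dense sets, and it extends by continuity.
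\end{proof}

Write $B_t(u)=B(u,L_0)$ for $u\in Y^t$. Note that $B_0\leqslant D$.

\begin{lemma}\label{step}
If $u\in Y^t$, $d>B_t(u)$, and $K\in[L_0]$, there is a $K$-heavy measure $\nu$ with $B_{t+1}(u,\nu\varsigma)<d$.
\end{lemma}

\begin{proof}
Suppose not, and fix $0<\ee<d-B_t(u)$. We construct $K=K_0\supset K_1\supset\ldots$ and $M(1)<M(2)<\ldots$. Given $K_{k-1}$, choose $M(k)\in K_{k-1}$ larger than the previous choices and at least $K_{k-1}(k)$. The convex hull $Z_k$ of $x_{M(1)},\ldots,x_{M(k)}$ is compact. For each point $z$ of a sufficiently fine finite net in $Z_k$, Lemma \ref{stable} lets us shrink $K_{k-1}$ so that $b((u,z),\cdot)$ exceeds $B_{t+1}(u,z)-\ee/3$. By the Lipschitz bounds, we obtain $K_k\in[K_{k-1}]$ with
\[b((u,z),K_k)\geqslant B_{t+1}(u,z)-\ee\qquad(z\in Z_k).\]

Let $\bnu$ be an $M$-heavy blocking, and write $\max\supp\nu_1=M(k)$. For $i>k$ we have $M(i)\in K_k$ and $M(i)\geqslant K_{i-1}(i)\geqslant K_k(i)$. By (H), $\nu_1$ is $K$-heavy and $\nu_2,\nu_3,\ldots$ are $K_k$-heavy. Therefore
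\[s(u,\nu_1\varsigma,\nu_2\varsigma,\ldots)\geqslant b((u,\nu_1\varsigma),K_k)\geqslant B_{t+1}(u,\nu_1\varsigma)-\ee\geqslant d-\ee.\]
It follows that $B_t(u)\geqslant b(u,M)\geqslant d-\ee$, a contradiction.
\end{proof}

We next introduce an upper limit along diffuse measures. For a Lipschitz function $\psi:Y\to\rr$, let $\Lambda\psi$ be the infimum of all $d$ with the following property.
\begin{itemize}
\item[$(*)$] For every $K\in[L_0]$ there are $N\in[K]$, a $\xi$-small family $\cH$, and $\delta>0$ such that $\psi(\mu\varsigma)\leqslant d$ whenever $\supp\mu\subset N$ and $\|\mu\|_\cH\leqslant\delta$.
\end{itemize}
By Lemma \ref{exist}, $\Lambda\psi$ is finite. Clearly $\Lambda$ is monotone. It is also convex: apply $(*)$ to two functions in succession, and take the union of the families and the smaller $\delta$.

The next lemma compares $\Lambda$ with heavy measures. The Ramsey argument in its proof adapts the one used for partial unconditionality of weakly null sequences in \cite{O}, \cite{AMT}, and \cite[Section 3]{AG}.

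\begin{lemma}\label{key}
Let $\psi:Y\to\rr$ be convex and Lipschitz, and let $\beta,\beta':Y\to\rr$ satisfy
\begin{equation}\label{conv}
\psi(v)\leqslant\beta(\theta v+(1-\theta)w)+(1-\theta)\beta'(w)\qquad(v,w\in Y).
\end{equation}
Suppose $d,d'\in\rr$ are such that for every $K\in[L_0]$ there are $K$-heavy measures $\nu,\nu'$ with $\beta(\nu\varsigma)<d$ and $\beta'(\nu'\varsigma)<d'$. Then $\Lambda\psi\leqslant d+(1-\theta)d'$.
\end{lemma}

\begin{proof}
Put $a=d+(1-\theta)d'$ and suppose that $a<a'<\Lambda\psi$. Let $K'\in[L_0]$ witness the failure of $(*)$ for $a'$. Let $\cG$ be the hereditary family of finite sets $E$ for which some continuous affine function $f\leqslant\psi$ satisfies $f(x_i)\geqslant a$ for all $i\in E$.

Suppose $N\in[K']$ and $\cG\upp N\subset\cH$ with $\cH$ $\xi$-small. Given $\mu$ supported in $N$, choose a continuous affine $f\leqslant\psi$ with $f(\mu\varsigma)=\psi(\mu\varsigma)$. The set $\{i\in\supp\mu:f(x_i)\geqslant a\}$ belongs to $\cH$, so
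\[\psi(\mu\varsigma)=\sum_i\mu(i)f(x_i)\leqslant a+\|\mu\|_\cH\sup_i|\psi(x_i)-a|.\]
This is at most $a'$ when $\|\mu\|_\cH$ is small, contrary to the choice of $K'$. Lemma \ref{large} therefore gives $K\in[K']$ with $\cS_\xi(K)\subset\cG$. For each $E\in\cS_\xi(K)$, fix a function $f_E$ witnessing that $E\in\cG$.

If $\theta=1$, then $\psi\leqslant\beta$, and every $K$-heavy $\nu$ has support $E\in\cS_\xi(K)$. Then $\beta(\nu\varsigma)\geqslant f_E(\nu\varsigma)\geqslant d$, a contradiction. So assume $\theta<1$, and hence $\xi<\omega_1$.

\emph{Splitting $f_E$.} Write $f_E=\theta x^*+c$ with $x^*\in Y^*$ and $c\in\rr$. In \eqref{conv}, the vectors $u=\theta v+(1-\theta)w$ and $w$ vary independently, so
\[c\leqslant[\beta(u)-x^*(u)]+(1-\theta)[\beta'(w)+x^*(w)]\qquad(u,w\in Y).\]
Thus $p=\inf(\beta-x^*)$ and $q=\inf(\beta'+x^*)$ are finite, and $c\leqslant p+(1-\theta)q$. Setting $g_E=p+x^*$, $h_E=q-x^*$, and $m_E=p+q$, we have
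\[g_E\leqslant\beta,\qquad h_E\leqslant\beta',\qquad g_E+h_E=m_E,\qquad f_E\leqslant m_E-\theta h_E.\]
The set $\{j\in L_0:g_E(x_j)\geqslant d\}$ is finite, since every measure $\nu$ supported in it has $\beta(\nu\varsigma)\geqslant d$. Likewise $\{j\in L_0:h_E(x_j)\geqslant d'\}$ is finite. Hence $m_E<d+d'=a+\theta d'$, and
\begin{equation}\label{on}
h_E(x_i)\leqslant\frac{m_E-a}{\theta}<d'\qquad(i\in E).
\end{equation}

\emph{Controlling $h_E$ outside $E$.} For $N\in[K]$, let $E(N)$ be the longest initial segment of $N$ in the compact family $\cS_\xi(K)$. It is a locally constant function of $N$. We claim there is $M\in[K]$ such that
\begin{equation}\label{off}
h_{E(N)}(x_j)\leqslant d'\qquad(N\in[M],\ j\in M\setminus N).
\end{equation}
For finite $G\subset K$, consider the clopen set
\[\mathcal{V}_G=\{N\in[K]:G<N\text{ and }h_{E(G\cup(N\setminus\{\min N\}))}(x_{\min N})\leqslant d'\}.\]
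No $N_0\in[K]$ with $G<N_0$ satisfies $[N_0]\cap\mathcal{V}_G=\varnothing$. Otherwise, take $\nu'$ supported in $N_0$ with $\beta'(\nu'\varsigma)<d'$, and let $N'$ be the part of $N_0$ beyond $\supp\nu'$. Then $h_{E(G\cup N')}(x_j)>d'$ for every $j\in\supp\nu'$, which gives $\beta'(\nu'\varsigma)>d'$.

By Theorem \ref{ramsey}, we may thus choose recursively $K\supset K_1\supset K_2\supset\ldots$, with $M(k)=\min K_k$ strictly increasing, such that $[K_k]\subset\mathcal{V}_G$ for all $G\subset\{M(1),\ldots,M(k-1)\}$. If $N\in[M]$ and $j=M(k)\notin N$, put $G=N\cap[1,j)$. Then $\{j\}\cup(N\setminus G)\in[K_k]\subset\mathcal{V}_G$, which is \eqref{off}.

\emph{Conclusion.} Take an $M$-heavy $\nu$ with $\beta(\nu\varsigma)<d$, and $F\subset\supp\nu$ with $F\in\cS_\xi(M)\subset\cS_\xi(K)$ and $\nu(F)\geqslant\theta$. Let $N$ consist of $F$ and the part of $M$ beyond $\supp\nu$, and let $E=E(N)$. Then $F\subset E$. Using \eqref{on} on $F$ and \eqref{off} on the rest of $\supp\nu$, we obtain
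\[h_E(\nu\varsigma)\leqslant\theta\cdot\frac{m_E-a}{\theta}+(1-\theta)d'=m_E-d.\]
Hence $\beta(\nu\varsigma)\geqslant g_E(\nu\varsigma)\geqslant d$, a contradiction.
\end{proof}

For $v\in Y^t$, define
\[V_t(v)=\inf_{w\in Y^t}\bigl[B_t(\theta v+(1-\theta)w)+(1-\theta)B_t(w)\bigr],\]
and let $W_t$ be the largest convex function on $Y^t$ below $V_t$. The function $V_t$ is non-negative and $\sigma_t$-Lipschitz. So is $W_t$, because $W_t(\cdot+h)-\sigma_t\|h\|$ is a convex minorant of $V_t$ for every $h\in Y^t$.

\begin{lemma}\label{envelope}
\begin{enumerate}[(i)]
\item $W_0\leqslant(2-\theta)D$.
\item If $f$ is as in \eqref{HB} and depends only on the first $t$ coordinates, then $\theta f\leqslant W_t$ on $Y^t$.
\item $\Lambda W_{t+1}(v,\cdot)\leqslant W_t(v)$ for all $v\in Y^t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $W_0=(2-\theta)B_0$.

(ii) The definition of $B_t$ gives $|f|\leqslant B_t$ on $Y^t$. Since $\theta f(v)=f(\theta v+(1-\theta)w)-(1-\theta)f(w)$, the linear function $\theta f$ is a minorant of $V_t$.

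(iii) The left side is a convex function of $v$, because $W_{t+1}$ is convex and $\Lambda$ is monotone and convex. So it suffices to bound it by $V_t(v)$. Fix $w\in Y^t$ and let $u=\theta v+(1-\theta)w$. The functions
\[\psi=W_{t+1}(v,\cdot),\qquad\beta=B_{t+1}(u,\cdot),\qquad\beta'=B_{t+1}(w,\cdot)\]
satisfy \eqref{conv}. By Lemma \ref{step}, Lemma \ref{key} applies with any $d>B_t(u)$ and $d'>B_t(w)$. Thus $\Lambda\psi\leqslant B_t(u)+(1-\theta)B_t(w)$, and we take the infimum over $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
Fix $\ee_t>0$ with $(2-\theta)D+\sum_{t=0}^\infty\ee_t\leqslant\theta C$. We construct $M\in[L_0]$, sets $L_0\supset K_0\supset K_1\supset\ldots$, and a $\xi$-test $\tau=(\cH_k,\delta_k)_{k=0}^\infty$.

Suppose $k\geqslant0$ and $M(1),\ldots,M(k)$ have been chosen. Let $Z_k$ be the convex hull of $x_{M(1)},\ldots,x_{M(k)}$. For $t\leqslant k$ the set $Z_k^t$ is compact, where $Z_k^0=\{\varnothing\}$. Apply Lemma \ref{envelope}(iii) and $(*)$ successively to the points of sufficiently fine finite nets in these sets. Since the $W_t$ are Lipschitz, we obtain $K_k$, $\cH_k$, $\delta_k$, monotone in $k$, such that
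\[W_{t+1}(v,\mu\varsigma)\leqslant W_t(v)+\ee_t\]
whenever $t\leqslant k$, $v\in Z_k^t$, $\supp\mu\subset K_k$, and $\|\mu\|_{\cH_k}\leqslant\delta_k$. Choose $M(k+1)\in K_k$ larger than the previous choices.

Let $\bmu$ be a $\tau$-diffuse blocking supported in $M$, and put $v_t=(\mu_1\varsigma,\ldots,\mu_t\varsigma)$. Given $t$, write $\max\supp\mu_t=M(k)$, with $k=0$ if $t=0$. Then $t\leqslant k$, $v_t\in Z_k^t$, and $\supp\mu_{t+1}\subset K_k$. The monotonicity of the test gives $\|\mu_{t+1}\|_{\cH_k}\leqslant\delta_k$. Hence $W_{t+1}(v_{t+1})\leqslant W_t(v_t)+\ee_t$, and by Lemma \ref{envelope}(i), $W_t(v_t)\leqslant\theta C$ for all $t$. By Lemma \ref{envelope}(ii) and \eqref{HB}, $s(\bmu\varsigma)\leqslant C$. This is alternative (ii).
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

Let $U(\xi,C)$ be the assertion that for all $\varsigma\in B_R$ and $K\in[\nn]$, $\varsigma$ is $(\xi,C)$-bounded on some $M\in[K]$. We prove a statement in which the ordinal may also depend on the sequence, as this is needed for Corollary \ref{cor1}. Step 1 of the proof adapts a diagonal argument of Johnson \cite{O}; compare \cite[Lemma 2.5]{F} and \cite[Proposition 6.3]{C}.

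\begin{theorem}\label{ubp}
Let $\Xi$ be a countable set of ordinals not exceeding $\omega_1$. Suppose that each $\varsigma\in R$ admits $\xi\in\Xi$ and a blocking $\bmu$ with $\bmu\varsigma\in S$ and $\inf_n\|\mu_n\|_\xi>0$. Then $U(\xi,C)$ holds for some $\xi\in\Xi$ and $C<\infty$.
\end{theorem}

\begin{proof}
Let $(\xi_k)_{k=1}^\infty$ list $\Xi$, with each member occurring infinitely often.

\emph{Step 1. For $\varsigma\in R$ and $L\in[\nn]$, there are $\xi\in\Xi$, $C<\infty$, and $M\in[L]$ such that $\varsigma$ is $(\xi,C)$-bounded on $M$.}

If not, Theorem \ref{dich} gives $L\supset M_1\supset M_2\supset\ldots$ such that
\[s(\bmu\varsigma_{M_k})\geqslant k+2\sigma_k\|\varsigma\|_\infty\quad\text{whenever}\quad\inf_n\|\mu_n\|_{\xi_k}\geqslant1/k.\]
The same holds with any $N\in[M_k]$ in place of $M_k$, since spreading a measure does not decrease its $\xi_k$-norm. Put $M(k)=M_k(k)$ and
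\[N_k=\{M_k(1),\ldots,M_k(k),M(k+1),M(k+2),\ldots\}\in[M_k].\]
By hypothesis, there are $\xi\in\Xi$ and $\bmu$ with $\bmu\varsigma_M\in S$ and $\inf_n\|\mu_n\|_\xi>0$. The sequences $\bmu\varsigma_M$ and $\bmu\varsigma_{N_k}$ agree after the $k$th term. By \eqref{head}, $s(\bmu\varsigma_M)\geqslant k$ for all large $k$ with $\xi_k=\xi$, a contradiction.

\emph{Step 2. There are $k\in\nn$, $L\in[\nn]$, and a non-empty open $O\subset R$ such that, for every non-empty open $O'\subset O$ and $K\in[L]$, some member of $O'$ is $(\xi_k,k)$-bounded on some $M\in[K]$.}

If not, we can choose recursively closed balls $Q_1\supset Q_2\supset\ldots$ in $R$, with positive radii tending to zero, and infinite sets $L_1\supset L_2\supset\ldots$, such that no member of $Q_k$ is $(\xi_k,k)$-bounded on an infinite subset of $L_k$. Take $\varsigma\in\bigcap_kQ_k$ and an infinite set $L$ with every $L\setminus L_k$ finite. By Step 1, $\varsigma$ is $(\xi,C)$-bounded on some $M\in[L]$, where $\xi\in\Xi$. Choose $k\geqslant C$ with $\xi_k=\xi$. Then $\varsigma$ is $(\xi_k,k)$-bounded on $M\cap L_k$, a contradiction.

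Fix $k,L,O$ as in Step 2, and put $\xi=\xi_k$.

\emph{Step 3. There is $C$ such that each $\varsigma\in B_R$ is $(\xi,C)$-bounded on some $M\in[L]$.}

Choose $\varsigma_0\in R$ and $\rho>0$ with $\varsigma_0+\rho B_R\subset O$, and let $A=2k/\rho$. If $r(\varsigma)\leqslant\rho$, we may apply Step 2 first near $\varsigma_0+\varsigma$ and then, inside the resulting infinite set, near $\varsigma_0$. Subtracting and rescaling by Lemma \ref{rules}(i), we obtain the following. If $t,\eta>0$, $r(\varsigma)\leqslant t$, and $K\in[L]$, there is $\varrho\in R$ with $r(\varsigma-\varrho)\leqslant\eta$ which is $(\xi,At)$-bounded on some $M\in[K]$.

Let $\eta_0=1$ and $\eta_j=2^{-j}/(1+\sigma_{j+1})$ for $j\geqslant1$. Given $\varsigma\in B_R$, choose recursively $\varrho_j\in R$ and $L\supset M_1\supset M_2\supset\ldots$ such that
\[r(\varsigma-\varrho_1-\ldots-\varrho_j)\leqslant\eta_j\]
and $\varrho_j$ is $(\xi,A\eta_{j-1})$-bounded on $M_j$. Then $\varsigma=\sum_j\varrho_j$ and $\|\varrho_j\|_\infty\leqslant2\eta_{j-1}$. Lemma \ref{series} proves the claim with $C=\sum_j(A+4\sigma_j)\eta_{j-1}$, which is finite and independent of $\varsigma$.

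Finally, let $\varsigma\in B_R$ and $K\in[\nn]$. Since $\varsigma_K\in B_R$, it is $(\xi,C)$-bounded on some $M$. By Lemma \ref{rules}(ii), $\varsigma$ is $(\xi,C)$-bounded on $K(M)\in[K]$.
\end{proof}

\begin{proposition}\label{order}
Let $\cA$ have order $\xi$.
\begin{enumerate}[(i)]
\item If every member of $R$ has an $\cA$-block sequence in $S$, then condition $(1)$ of Theorem \ref{main2} holds.
\item If $U(\xi,C)$ holds, every member of $B_R$ has an $\cA$-block sequence in $CB_S$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take $N$ as in the definition of the order. For $\varsigma\in R$, the hypothesis applied to $\varsigma_N$ gives $M$ and a blocking $\bmu$ with terms in $\cA$ such that $\bmu\varsigma_{N(M)}\in S$. This sequence equals $(N(M)_*\bmu)\varsigma$. Since $N(M(i))\geqslant N(i)$, we have $\inf_n\|N(M)_*\mu_n\|_\xi\geqslant\inf_n\|N_*\mu_n\|_\xi>0$.

(ii) We claim that for all $\xi$-small $\cH$, $\delta>0$, and $m\in\nn$, some $\mu\in\cA$ supported beyond $m$ has $\|\mu\|_\cH\leqslant\delta$. For $\xi=0$ this holds because some blocking has its terms in $\cA$. For $\xi>0$, \eqref{small} and Proposition \ref{reg}(iv) give $\zeta<\xi$, $k$, and $N$ with $\cH(N)\subset k\cS_\zeta$. Then $\|\mu\|_\cH\leqslant k\|N_*\mu\|_\zeta$ for all $\mu$. By the minimality of $\xi$, some blocking $\bmu$ with terms in $\cA$ has $\inf_n\|N_*\mu_n\|_\zeta=0$. These norms are positive, so their lower limit is zero, and the claim follows.

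Now let $\varsigma\in B_R$ be $(\xi,C)$-bounded on $M$, with test $\tau=(\cH_k,\delta_k)$. Applying the claim to the $\xi$-small families $\cH_k(M^{-1})$, choose recursively a blocking $\bmu$ with terms in $\cA$ such that $M_*\bmu$ is $\tau$-diffuse. Then $\bmu\varsigma_M=(M_*\bmu)\varsigma\in CB_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The hypothesis, applied to $0\in R$, shows that some blocking has its terms in $\cA$. So $\cA$ has an order $\xi$. Apply Proposition \ref{order}(i), then Theorem \ref{ubp} with $\Xi=\{\xi\}$, and then Proposition \ref{order}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{ubp}, $(1)$ implies $U(\xi,C)$ for some $C$. By Lemma \ref{exist}, $U(\xi,C)$ implies $(2)$ with constant $C$. Clearly $(2)$ implies $(1)$. The statement about $\cA$ now follows from Proposition \ref{order}.

Let $P$ be a $\xi$-homogeneous block on $\cP$. By Lemma \ref{rules}(iii), $U(\xi,C)$ implies $(4)$ with constant $C$, and clearly $(4)$ implies $(3)$. Choose $N$ with $\cP(N)\subset\cS_\xi$. For any $M$, the sequence $\mathbb{E}^P_M(\varsigma_N)$ has the form $\bmu\varsigma$ with all supports in $\cS_\xi$. Applying the hypotheses to $\varsigma_N$, we see that $(3)$ implies $(1)$, and that $(4)$ implies $(2)$ with the same constant.

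Finally, suppose $(2)$ holds with constant $C$, and let $C<D<C'$. For $\varsigma\in B_R$ and $\theta=1$, alternative (i) of Theorem \ref{dich} fails for every $M$, since $\varsigma_M\in B_R$. Thus $U(\xi,C')$ holds, and so does $(4)$ with constant $C'$. This proves the equality of the infima.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The implications (b)$\Rightarrow$(a) and (d)$\Rightarrow$(c) are clear. Take $\xi_0$ as in Lemma \ref{level}, and let $\Xi$ be the countable set of those $\xi\leqslant\xi_0$ which are the level of some set. If $K$ has level $\xi$ and $N\in[K]$, then $\inf_n\|\mathbb{P}_{N,n}\|_\xi>0$.

Assume (a). For each $\varsigma\in R$, the set $M$ given by (a) contains a set $K$ of some level in $\Xi$, and $\mathbb{E}^P_K\varsigma\in S$. By Theorem \ref{ubp}, $U(\xi,C)$ holds for some $\xi\in\Xi$ and some $C$. Working inside a set of level $\xi$ and using Lemma \ref{rules}(iii), we obtain (b).

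Assume (c), and let $\xi=\min\Xi$. Applying (c) inside a set of level $\xi$ verifies the hypothesis of Theorem \ref{ubp} for $\{\xi\}$. So $U(\xi,C)$ holds for some $C$, and hence $U(\zeta,C)$ holds for all $\zeta\in\Xi$. Every $L$ contains a set of some level $\zeta\in\Xi$, and Lemma \ref{rules}(iii) gives (d).
\end{proof}

\section{Examples}\label{ex}

We first show that the constant in the dichotomy is optimal, and that different ordinals give different properties.

\begin{example}\label{sharp}
Let $P$ be a $\xi$-homogeneous block on $\cP$, and let $0<\theta\leqslant1$. Take $X=\ell_\infty(\cP)$ and $s(y)=\sup_n\|y_n\|$. Define $\varsigma=(x_i)_{i=1}^\infty$ by $x_i(E)=2\cdot1_E(i)-\theta$. For every measure $\mu$,
\[\|\mu\varsigma\|=\max\{\theta,\,2\|\mu\|_\cP-\theta\}.\]
Hence $s(\mathbb{E}^P_N\varsigma)=2-\theta$ for all $N$. On the other hand, given $M\in[\nn]$ and $\eta>0$, Lemma \ref{exist} yields a blocking whose terms are $\mu_n=\theta\pi_n+(1-\theta)\rho_n$, where $\pi_n$ is a point mass and $\|M_*\rho_n\|_\cP\leqslant\eta$. Then $\|\mu_n\|_\xi\geqslant\theta$ and $s(\bmu\varsigma_M)\leqslant\theta+2\eta$. Thus both alternatives of Theorem \ref{main3} fail for every $M$ when $D>\theta$ and $C<2-\theta$.
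\end{example}

\begin{example}
Fix $\xi<\omega_1$. Let $X$ be the Schreier space, the completion of $c_{00}$ under $\|x\|=\sup_{E\in\cS_\xi}\sum_{i\in E}|x(i)|$. Let $R$ consist of the weakly null sequences, and let $s(y)=\sum_n\|y_n\|$. The canonical basis $\varsigma$ is weakly null and satisfies $\|\mu\varsigma\|=\|\mu\|_\xi$. So condition $(1)$ of Theorem \ref{main2} fails for $\xi$.

Now let $\varrho=(z_i)_{i=1}^\infty$ be a block sequence in $B_X$, and put $K(i)=\max\supp z_i$. If $E\in\cS_\xi$, then $\{i:E\cap\supp z_i\neq\varnothing\}\in\cS_\xi(K^{-1})$. Thus $\|\mu\varrho\|\leqslant\|\mu\|_{\cS_\xi(K^{-1})}$. This family is $(\xi+1)$-small, so Lemma \ref{exist} and the usual perturbation argument show that $(1)$ holds for $\xi+1$. Since $U(\zeta,C)$ persists as $\zeta$ increases, the properties in Theorem \ref{main2} are distinct for distinct ordinals $\xi\leqslant\omega_1$.
\end{example}

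The remaining examples rule out further extensions of our results.

\begin{example}
Without homogeneity, (b) does not imply (c). Attach to a maximal $F\in\cS_1$ the uniform measure on $F$ if $\min F$ is even. If $\min F$ is odd, attach the average of that measure and the point mass at $\min F$. Let $X=c_0$, let $R$ consist of the weakly null sequences, and let $s(y)=\sum_n\|y_n\|$.

For $(x_i)_{i=1}^\infty\in B_R$, choose a set $M$ of even numbers such that $M(j)\geqslant2^j$ and the $x_{M(j)}$ are within $2^{-j}$ of disjointly supported vectors in $B_X$. For $N\in[M]$, the $n$th average has norm at most $2^{1-n}$. So (b) holds with $C=2$. For the canonical basis and any set $N$ of odd numbers, all the averages have norm at least $1/2$, so (c) fails.
\end{example}

\begin{example}
Theorem \ref{main1} fails if $\cA$ is allowed to consist of the point masses and their negatives. Let $X=\ell_1^2$ and $R=\ell_\infty(X)$. Put $\phi(a,b)=a$ and $\phi_j(a,b)=b-a/j$. Split $\nn$ into successive intervals $I_j$ with $|I_j|=j^2+1$, let $n_j=\min I_j$, and define the closed seminorm
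\[s(y)=\sup_j\Bigl|j\phi(y_{n_j})+\sum_{n\in I_j\setminus\{n_j\}}\phi_j(y_n)\Bigr|.\]
Fix $x=(a,b)$. For all large $j$ we have $|\phi_j(x)|\geqslant|a|/j$. For such $j$, choosing each sign so as to move the running sum towards zero, we can make the $j$th expression for $y=(\pm x)$ at most $|\phi_j(x)|\leqslant\|x\|$. Hence $(\epsilon_nx)_{n=1}^\infty\in S$ for some signs $\epsilon_n$. A bounded sequence has a subsequence $(y_n)$ and a limit $x$ with $\sum_n\sigma_n\|y_n-x\|<\infty$, and then $(\epsilon_ny_n)_{n=1}^\infty\in S$. However, the constant sequence with value $(1,1/j)$ lies in $2B_R$, and $s\geqslant j$ on it for every choice of signs.
\end{example}

In Theorem \ref{main1}, each term of the blocking is restricted separately. It is natural to ask whether an arbitrary set of blockings could be prescribed instead. We show that it cannot, using the coding device of Maurey and Rosenthal \cite{MR}.

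\begin{theorem}\label{counter}
Let $X=c_0$ and let $R$ consist of the weakly null sequences. There are a bimonotone norm $s$ and a set $\mathfrak{A}$ of blockings, invariant under $\bmu\mapsto M_*\bmu$ for all $M\in[\nn]$, with the following properties.
\begin{enumerate}[(i)]
\item Each $\varsigma\in R$ admits $\bmu\in\mathfrak{A}$ with $\bmu\varsigma\in S$.
\item For each $k$ there is $\varsigma\in B_R$ such that $s(\bmu\varsigma)\geqslant k/2$ for all $\bmu\in\mathfrak{A}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Split $\nn$ into infinite sets $L_1,L_2,\ldots$. Let $Q$ be the set of finitely supported rational vectors in $c_0$. For $q\in Q$, let $\kappa(q)$ be the $k$ for which $L_k$ contains the first coordinate at which $|q|$ is maximal. Put $Q_k=\{q\in Q:\kappa(q)\neq k\}$ and $p_q(x)=\operatorname{dist}(x,\rr q)$. For $q\in Q_k$, $i\in L_k$, and $t\in\rr$, we have $\|e_i-tq\|\geqslant\max\{|1-tq(i)|,|t|\|q\|\}\geqslant1/2$. Thus
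\begin{equation}\label{half}
p_q(e_i)\geqslant1/2\qquad(q\in Q_k,\ i\in L_k).
\end{equation}

Fix an injection $\pi$ from the countable set of tuples $(k;q_1,\ldots,q_l)$, where $0\leqslant l<k$ and $q_j\in Q_k$, into $\nn$. We choose it so that its values on tuples beginning with $k$ are at least $k$, and so that it increases when a tuple is extended. For $\mathbf{q}=(q_1,\ldots,q_k)\in(Q_k)^k$ and $1\leqslant l\leqslant k$, put $n_l(\mathbf{q})=\pi(k;q_1,\ldots,q_{l-1})$. The formula
\[s(y)=\max\Bigl\{\sup_n\|y_n\|,\ \sup_k\sup_{\mathbf{q}\in(Q_k)^k}\sum_{l=1}^kp_{q_l}(y_{n_l(\mathbf{q})})\Bigr\}\]
defines a bimonotone norm. Let $\mathfrak{A}$ consist of the blockings $\bmu$ such that, for every $k$, there is $\mathbf{q}\in(Q_k)^k$ for which $\mu_{n_1(\mathbf{q})},\ldots,\mu_{n_k(\mathbf{q})}$ are point masses. This set has the required invariance. By \eqref{half}, (ii) holds with $\varsigma=(e_i)_{i\in L_k}$.

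To prove (i), let $\varsigma=(x_i)_{i=1}^\infty\in B_R$ and choose $z_i\in Q$ with $\|x_i-z_i\|\leqslant2^{-i}$. By invariance we may pass to a subsequence. So we may assume that either $\kappa(z_i)$ is constant or $\kappa(z_i)>i$ for all $i$. In both cases there is $k_0$ such that $z_i\in Q_k$ whenever $k\neq k_0$ and $i\geqslant k$.

We choose $\mu_1,\mu_2,\ldots$ in order, with successive supports, and at the same time define tuples $\mathbf{q}^k\in(Q_k)^k$. Call stage $n$ \emph{active} if $n=\pi(k;q^k_1,\ldots,q^k_{l-1})$ for some $1\leqslant l\leqslant k$ such that $q^k_1,\ldots,q^k_{l-1}$ have already been defined. At such a stage, let $\mu_n$ be the point mass at some $i$ beyond the previous supports, so that $i\geqslant n\geqslant k$. Put $q^k_l=z_i$ if $k\neq k_0$, and choose any $q^k_l\in Q_k$ if $k=k_0$. At an inactive stage, use Mazur's theorem to choose $\mu_n$ with $\|\mu_n\varsigma\|\leqslant2^{-n}$. Since $\pi$ increases along extensions, every $\mathbf{q}^k$ is eventually defined, and the active stages are exactly the integers $n_l(\mathbf{q}^k)$. In particular $\bmu\in\mathfrak{A}$.

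Let $y=\bmu\varsigma$, $k\neq k_0$, and $\mathbf{q}\in(Q_k)^k$. Let $l$ be the first index with $q_l\neq q^k_l$, and put $l=k+1$ if there is none. If $j<l$, then $n=n_j(\mathbf{q})$ is active and $p_{q_j}(y_n)\leqslant2^{-n}$ by the choice of $q^k_j$. If $j>l$, then $n=n_j(\mathbf{q})$ is inactive because $\pi$ is injective, and again $p_{q_j}(y_n)\leqslant2^{-n}$. The term with $j=l$, if present, is at most $1$. So the sum associated with $\mathbf{q}$ is at most $2$. The sums with $k=k_0$ are at most $k_0$. Hence $s(y)\leqslant\max\{2,k_0\}$.
\end{proof}

We have not settled the intermediate case in which $\mu_n$ is chosen freely from a set $\cA_n$ depending on $n$.

\begin{thebibliography}{99}

\bibitem{AA} D. Alspach and S. Argyros, \emph{Complexity of weakly null sequences}, Dissertationes Math. \textbf{321} (1992), 1--44.

\bibitem{AG} S.A. Argyros and I. Gasparis, \emph{Unconditional structures of weakly null sequences}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2019--2058.

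\bibitem{AMT} S.A. Argyros, S. Mercourakis, and A. Tsarpalias, \emph{Convex unconditionality and summability of weakly null sequences}, Israel J. Math. \textbf{107} (1998), 157--193.

\bibitem{BCF} M. Brixey, R.M. Causey, and P. Frankart, \emph{Uniform subsequential estimates on weakly null sequences}, Involve \textbf{14} (2021), 743--774.

\bibitem{Con} R.M. Causey, \emph{Concerning the Szlenk index}, Studia Math. \textbf{236} (2017), 201--244.

\bibitem{C} R.M. Causey, \emph{Uniform upper estimates and the repeated averages hierarchy}, arXiv:2003.11166.

\bibitem{CN} R.M. Causey and K.V. Navoyan, \emph{$\xi$-completely continuous operators and $\xi$-Schur Banach spaces}, J. Funct. Anal. \textbf{276} (2019), 2052--2102; arXiv:1803.09343.

\bibitem{F} D. Freeman, \emph{Weakly null sequences with upper estimates}, Studia Math. \textbf{184} (2008), 79--102.

\bibitem{GP} F. Galvin and K. Prikry, \emph{Borel sets and Ramsey's theorem}, J. Symbolic Logic \textbf{38} (1973), 193--198.

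\bibitem{G} I. Gasparis, \emph{A dichotomy theorem for subsets of the power set of the natural numbers}, Proc. Amer. Math. Soc. \textbf{129} (2001), 759--764.

\bibitem{KO} H. Knaust and E. Odell, \emph{On $c_0$ sequences in Banach spaces}, Israel J. Math. \textbf{67} (1989), 153--169.

\bibitem{KO2} H. Knaust and E. Odell, \emph{Weakly null sequences with upper $\ell_p$-estimates}, Functional Analysis (Austin, TX, 1987/1989), Lecture Notes in Math. 1470, Springer, 1991, 85--107.

\bibitem{MR} B. Maurey and H.P. Rosenthal, \emph{Normalized weakly null sequence with no unconditional subsequence}, Studia Math. \textbf{61} (1977), 77--98.

\bibitem{NW} C.St.J.A. Nash-Williams, \emph{On well-quasi-ordering transfinite sequences}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 33--39.

\bibitem{O} E. Odell, \emph{Applications of Ramsey theorems to Banach space theory}, Notes in Banach Spaces, Univ. Texas Press, Austin, 1980, 379--404.

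\bibitem{Z} P.P. Zabre\u{\i}ko, \emph{A theorem for semiadditive functionals}, Funct. Anal. Appl. \textbf{3} (1969), 70--72.

\end{thebibliography}

\end{document}
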